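\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{restA}{Theorem \ref{th:finite}}
\newtheorem*{restB}{Theorem \ref{th:rate}}
\newtheorem*{restC}{Theorem \ref{th:random}}
\newtheorem*{restD}{Corollary \ref{cr:thin}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\eq}{\triangleq}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{Disjointly Superimposed Codes for the\\ Disjunctive Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary matrix is a \textit{disjointly $s$-superimposed code} if two disjoint nonempty sets of at most $s$ columns never have the same Boolean sum. In 2005, Cs\H{u}r\"os and Ruszink\'o showed that the rate of these codes lies between $\Omega(1/s)$ and $O(\ln s/s)$, and left the gap open. We prove that the rate is $\Theta(1/s)$. The same order holds, uniformly in $m$, if only $m$ pairwise disjoint sets with a common sum are forbidden. As a consequence, non-adaptive conflict resolution for $k$ out of $t\ge k^{1+\varepsilon}$ stations, on a channel that receives $d$ packets at once, requires $\Omega_\varepsilon((k/d)\ln t)$ slots. This matches the protocols of De Bonis. We also find the order of the rate of $k$-locally thin families for odd $k$.
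\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} output of the disjunctive multiple-access channel ($disj$--MAC) is the Boolean sum of the codewords of its active users. A separable code gives different outputs to any two different sets of active users. This paper is about codes that have to do so only for \emph{disjoint} sets, and about their application to conflict resolution.

Let $X$ be a binary matrix with $N$ rows and $t$ columns (codewords). The code $X$ is called
\begin{itemize}
\item a {\em disjointly $s$-superimposed} code~\cite{cr05} if no two disjoint nonempty sets of at most $s$ codewords have the same Boolean sum;
\item an {\em $(s,m)$-DS} code if no $m$ pairwise disjoint nonempty sets of at most $s$ codewords have the same Boolean sum, so that $m=2$ gives the previous notion;
\item a {\em $(k,d)$-thin} code if for any $k$ codewords there is a row in which at least one and at most $d$ of them have a $1$. For $d=1$ these are the $k$-locally thin families of~\cite{afk00};
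\item a {\em $(\le\!k,d)$-thin} code if it is $(j,d)$-thin for all $j$, $1\le j\le k$; cf.~\cite{db19}.
\end{itemize}
With $t(s,m,N)$ denoting the maximal size of an $(s,m)$-DS code of length $N$, the rate of these codes is
$$
R(s,m)\eq\varlimsup_{N\to\infty}\frac{\ln t(s,m,N)}{N}.
$$
The rates $R^{(thin)}(k,d)$ and $R^{(thin)}(\le\!k,d)$ are defined likewise.

\subsection{Related Work}
If the sizes of the sets are not restricted, then any $(m-1)N+1$ nonzero codewords contain $m$ disjoint sets with a common Boolean sum, by a theorem of Lindstr\"om~\cite{l72}. For sets of size two, the problem is essentially that of weakly union-free families~\cite{cs98}.

Cs\H{u}r\"os and Ruszink\'o~\cite{cr05} introduced disjointly superimposed codes together with the stronger single-user tracing codes. The order of the rate of the latter was found by Alon and Asodi~\cite{aa06}. For the former, the bounds of~\cite{cr05} are
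\begin{equation}\label{known}
\frac{\ln 2}{2s}\le R(s,2)\le\left(\frac12+o(1)\right)\frac{\ln s}{s},\qquad s\to\infty,
\end{equation}
and we know of no later improvement of the order of either side.

The factor $\ln s$ has a simple origin. Many sets of $s$ codewords share a Boolean sum once $\binom ts$ is much larger than $2^N$. But these sets may overlap, and a common codeword cannot be cancelled from an equality of Boolean sums. It can be cancelled from an equality of arithmetic sums. The price is that an arithmetic sum carries up to about $\frac12\ln s$ nats per row.

The same factor appears for thin codes. Alon, Fachini and K\"orner~\cite{afk00} proved that $R^{(thin)}(k,1)$ has order $1/k$ for even $k$, while their upper bound for odd $k$ is $O(\ln k/k)$. Recent results on the constant-weight version are in~\cite{lsz26}. De Bonis~\cite{db19} extended the conflict resolution problem of Koml\'os and Greenberg~\cite{kg85} to channels that receive up to $d$ packets in one slot. She gave non-adaptive protocols with $O((k/d)\ln(t/k))$ slots and a lower bound that is smaller by a factor of order $\ln(k/d)$.

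One step of our method resembles the work of D'yachkov, Polyanskii, Vorobyev and Shchukin~\cite{dpvs} on separable codes. They obtain a collision at the channel output from two disjoint sets of codewords, the alternate edges of a cycle. In their bound for list-decoding codes, they call a codeword \emph{rare} if a short piece of information confines it to a bounded list. They count rare codewords by an injective description, and they follow chains of codewords to reach the forbidden configuration. We use an analogous notion of rarity, with channel outputs in place of projections. In a DS code, every set of at most $s$ codewords contains a codeword that is rare for its Boolean sum. Removing rare codewords one after another produces a chain, and the main task is to describe such a chain with $O(N)$ nats.

\subsection{Outline}
Section~\ref{sec:statement} fixes the notation. Section~\ref{sec:upper} contains the upper bounds, first for finite length and then for the rate. Section~\ref{sec:random} gives the random coding bound, and Section~\ref{sec:thin} treats thin codes and conflict resolution. The Appendix improves the constant for locally thin families with odd $k$. The results are as follows.

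\begin{restA}
There is an absolute constant $C$ such that for all $s\ge2$, $m\ge2$, $N\ge1$ and $0<\theta\le1$,
$$
t(s,m,N)\le C\,m\,s^{1+\theta}\ln s\cdot\exp\left(\frac{54N}{\theta s}\right).
$$
\end{restA}
\begin{restB}
For all $s\ge2$ and $m\ge2$,
$$
R(s,m)\le\frac{1}{(e-1)\lfloor s/2\rfloor}.
$$
\end{restB}
\begin{restC}
For all $s\ge2$, $m\ge2$ and $N\ge1$, we have $t(s,m,N)\ge\left\lfloor\frac13\,2^{(1-1/m)N/s}\right\rfloor$. Hence
$$
R(s,m)\ge\left(1-\frac1m\right)\frac{\ln2}{s}.
$$
\end{restC}
\begin{restD}
Let $d\ge1$ and $k\ge2d+2$. Then
$$
\frac{d}{8k}\le R^{(thin)}(\le\!k,d)\le R^{(thin)}(k,d)\le\frac{1}{(e-1)\lfloor k/(2d+2)\rfloor}.
$$
Moreover, for $0<\varepsilon\le1$ and $t\ge\max\{k^{1+\varepsilon},t_0(\varepsilon)\}$, the minimal length of a $(\le\!k,d)$-thin code of size $t$ is $\Theta_\varepsilon((k/d)\ln t)$.
\end{restD}

Thus the lower bound in~\eqref{known} has the correct order. We do not determine the constant factor, nor the order of the minimal length of $(\le\!k,d)$-thin codes when $t=k^{1+o(1)}$.

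\section{Statement of the Problem}\label{sec:statement}
\subsection{Notations}
We write $[N]\eq\{1,\ldots,N\}$. Entropy $H(\cdot)$ and Kullback--Leibler divergence $D(\cdot\|\cdot)$ are measured in nats. A code is a binary matrix $X=(x_i(j))$, $i\in[N]$, $j\in[t]$, with codewords $\x(j)$. For a given $s\ge2$, put
$$
h\eq\lfloor s/2\rfloor,\qquad g\eq\lceil s/2\rceil .
$$
A \emph{message} is a set $\e\subseteq[t]$ with $1\le|\e|\le s$. Its \emph{output} is the Boolean sum $\z(\e)\eq\bigvee_{j\in\e}\x(j)\in\{0,1\}^N$.

If $\rho$ is a probability distribution on $[t]$, then $\rho_i\eq\sum_j\rho(j)x_i(j)$ is the frequency of ones in row $i$. We use the nonnegative function
$$
\varphi(u)\eq u-1-\ln u,\qquad u>0.
$$
Since $\ln u\le u/2$ and $u>0$, it satisfies
\begin{equation}\label{phi}
u\le2+2\varphi(u),\qquad -\ln u\le1+\varphi(u).
\end{equation}

\subsection{Codes and Profiles}
\begin{definition}
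A code $X$ is an \emph{$(s,m)$-DS code} if there are no pairwise disjoint messages $\e_1,\ldots,\e_m$ with $\z(\e_1)=\cdots=\z(\e_m)$.
\end{definition}

Consider a tuple $J=(J_1,\ldots,J_s)\in[t]^s$, in which repetitions are allowed. We call $1,\ldots,s$ its \emph{positions}. Let $n_i\eq\sum_{r=1}^s x_i(J_r)$.

\begin{definition}
Let $B\subseteq[s]$. The \emph{profile} $\sigma=\sigma(J,B)$ is the vector of length $N$ with
$$
\sigma_i\eq\begin{cases}*,&\text{if $x_i(J_r)=1$ for some $r\in B$},\\ n_i,&\text{otherwise}.\end{cases}
$$
\end{definition}

A profile records the arithmetic sum only in the rows that $B$ leaves uncovered. This is enough to cancel codewords outside $B$. Indeed, delete from $J$ some positions outside $B$, and let $j_1,\ldots,j_w$ be the entries at these positions. The Boolean sum $\z$ of the remaining codewords is given by
\begin{equation}\label{cancel}
z_i=1\quad\Longleftrightarrow\quad \sigma_i=*\ \text{ or }\ \sigma_i>x_i(j_1)+\cdots+x_i(j_w).
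\end{equation}

\begin{exmp}
Let the codewords of $J$ be $10000$, $11000$, $01110$, $00100$, and let $B=\{1,2\}$. Then $\sigma=(*,*,2,1,0)$. Subtracting the third codeword leaves $(*,*,1,0,0)$. So the Boolean sum of the other three is $11100$.
\end{exmp}

\section{Upper Bounds for Disjointly Superimposed Codes}\label{sec:upper}
Section~\ref{sec:rare} shows that each output has a short list of rare codewords. We will remove rare codewords from a tuple until a half $B$ remains, and describe the removed ones by the profile. We have no control over which half remains. For this reason, Section~\ref{sec:ensemble} constructs a distribution on the code under which \emph{all} halves of a typical tuple have simple profiles. The theorems follow in Sections~\ref{sec:finite} and~\ref{sec:rate}.

\subsection{Rare Codewords}\label{sec:rare}
We need one external result, the Kahn--Kalai conjecture proved by Park and Pham. It is used only to obtain the factor $s^{1+\theta}\ln s$ in Theorem~\ref{th:finite}; Theorem~\ref{th:rate} does not depend on it.

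\begin{proposition}[{\cite[Theorem 1.1]{pp24}}]\label{pr:pp}
There is an absolute constant $K\ge1$ with the following property. Let $s\ge2$, and let $\mathcal H$ be a nonempty family of nonempty subsets of $[t]$, each of size at most $s$. Suppose that a random subset of $[t]$, which includes each element independently with probability $\alpha$, contains a member of $\mathcal H$ with probability less than $1/2$. Then there is a family $\G$ such that every member of $\mathcal H$ contains a member of $\G$ and
$$
\sum_{T\in\G}\left(\frac{\alpha}{K\ln s}\right)^{|T|}\le\frac12 .
$$
\end{proposition}

\begin{lemma}\label{lm:rare}
Let $X$ be an $(s,m)$-DS code, and let $p\eq1/(2Km\ln s)$. For every $\z\in\{0,1\}^N$ there exist
\begin{enumerate}
\item a list $\Lambda(\z)\subseteq[t]$ of size at most $ms$ that meets every message with output $\z$;
\item a family $\G(\z)$ of nonempty subsets of $[t]$ with $\sum_{T\in\G(\z)}p^{|T|}\le1/2$, such that every message with output $\z$ contains a member of $\G(\z)$.
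\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the family of messages with output $\z$. If $\mathcal H$ is empty, take both objects empty. Otherwise, let $\Lambda(\z)$ be the union of a maximal collection of pairwise disjoint members of $\mathcal H$. This collection has fewer than $m$ members, which proves 1).

For 2) we use the colouring argument from proofs of the sunflower lemma~\cite{alwz,bcw}. Colour the elements of $[t]$ independently and uniformly with $2m$ colours. Fewer than $m$ colour classes contain a member of $\mathcal H$, so each class does so with probability less than $1/2$. Apply Proposition~\ref{pr:pp} with $\alpha=1/(2m)$. The resulting family does not contain the empty set, whose weight is $1$.
\end{proof}

The elements of $\Lambda(\z)$ are the \emph{rare codewords} for $\z$, and the members of $\G(\z)$ are the \emph{rare blocks}.

\subsection{Choice of the Ensemble}\label{sec:ensemble}
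The results of this subsection hold for any code $X$. The first lemma gives a distribution whose row frequencies cannot be moved much at a small cost in divergence. Its purpose is similar to that of correlation rounding~\cite{rt12} and of the decompositions in~\cite{a20}.

\begin{lemma}\label{lm:pi}
For every $\theta>0$ there is a distribution $\pi$ on $[t]$ such that
\begin{equation}\label{pimax}
\pi_{\max}\eq\max_j\pi(j)\le\frac{(e(s+1))^\theta}{t}
\end{equation}
and, for every distribution $\rho$ on $[t]$,
\begin{equation}\label{transport}
\sum_{i=1}^N\varphi\left(\frac{1+s\rho_i}{1+s\pi_i}\right)\le\frac N\theta\,D(\rho\|\pi).
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi$ maximize the continuous function
$$
\Phi(\rho)\eq H(\rho)-\frac\theta N\sum_{i=1}^N\ln(1+s\rho_i)
$$
over all distributions on $[t]$. Define
$$
v(j)\eq\frac\theta N\sum_{i=1}^N\frac{s\,x_i(j)}{1+s\pi_i},\qquad Z\eq\sum_{j=1}^te^{-v(j)},\qquad\gamma(j)\eq\frac{e^{-v(j)}}Z .
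$$
Fix $\rho$ and put $u_i\eq(1+s\rho_i)/(1+s\pi_i)$. We have the three identities
\begin{align*}
\ln(1+s\rho_i)&=\ln(1+s\pi_i)+(u_i-1)-\varphi(u_i),\\
\frac\theta N\sum_i(u_i-1)&=\E_\rho v-\E_\pi v,\\
H(\rho)-\E_\rho v&=\ln Z-D(\rho\|\gamma).
\end{align*}
Together they give
\begin{equation}\label{identity}
\Phi(\rho)=\ln Z+c-D(\rho\|\gamma)+\frac\theta N\sum_i\varphi(u_i),\qquad c\eq\E_\pi v-\frac\theta N\sum_i\ln(1+s\pi_i).
\end{equation}
In particular, $\Phi(\pi)=\ln Z+c-D(\pi\|\gamma)$ and $\Phi(\gamma)\ge\ln Z+c$. The maximality of $\pi$ forces $\pi=\gamma$ and $\Phi(\pi)=\ln Z+c$. Now~\eqref{identity} and $\Phi(\rho)\le\Phi(\pi)$ give~\eqref{transport}.

Comparison with the uniform distribution shows that $\Phi(\pi)\ge\ln t-\theta\ln(s+1)$. Also,
$$
c\le\E_\pi v=\frac\theta N\sum_i\frac{s\pi_i}{1+s\pi_i}\le\theta .
$$
Hence $\ln Z\ge\ln t-\theta\ln(s+1)-\theta$. Since $v\ge0$, we have $\pi_{\max}\le1/Z$, and~\eqref{pimax} follows.
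\end{proof}

From now on, $J_1,\ldots,J_s$ are independent with distribution $\pi$. Put $a\eq\ln\frac{e}{e-1}$.

\begin{lemma}\label{lm:halves}
Each of the following two statements holds with probability greater than $1/2$.
\begin{enumerate}
\item For all $B\subseteq[s]$ of size $g$, the profile $\sigma=\sigma(J,B)$ satisfies
\begin{equation}\label{good1}
\sum_{i:\,\sigma_i\ne*}\ln(1+\sigma_i)\le\left(5+\frac8\theta\right)N .
\end{equation}
\item For all $B\subseteq[s]$ of size $g$, the profile $\sigma=\sigma(J,B)$ satisfies
\begin{equation}\label{good2}
\sum_{i:\,\sigma_i\ne*}(a+\sigma_i)\le\left(\frac1{e-1}+\frac{5s(s+1)^2}{\sqrt\theta}\right)N .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $2^s$ sets $B$. By symmetry, it is enough to show that for $B=[g]$ each inequality fails with probability less than $2^{-s-1}$. Suppose that one of them fails on an event of probability at least $2^{-s-1}$. As in Marton's method~\cite{m86}, let $\nu$ be the distribution of $J$ conditioned on this event. Then
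$$
D(\nu\|\pi^{s})\le(s+1)\ln2\le2s .
$$
We show that under $\nu$ the expectation of each left-hand side is at most the corresponding right-hand side. This is a contradiction. All expectations below are taken under $\nu$.

Let $\rho^{(r)}$ be the conditional distribution of $J_r$ given $J_1,\ldots,J_{r-1}$. Put
$$
u_{r,i}\eq\frac{1+s\rho^{(r)}_i}{1+s\pi_i},\qquad\Delta_i\eq\frac1s\sum_{r=1}^s\E\,\varphi(u_{r,i}).
$$
The chain rule gives $\sum_r\E D(\rho^{(r)}\|\pi)\le2s$. So~\eqref{transport} implies
\begin{equation}\label{Delta}
\sum_{i=1}^N\Delta_i\le\frac{2N}\theta .
\end{equation}
Fix a row $i$. Let $I_r$ be the indicator of the event $x_i(J_1)=\cdots=x_i(J_r)=0$, with $I_0=1$. Then $\sigma_i\ne*$ if and only if $I_g=1$.

\emph{Inequality~\eqref{good1}.} The contribution of row $i$ is
\begin{equation}\label{split}
I_g\ln(1+n_i)\le I_g\ln(1+s\pi_i)+\frac{n_i}{1+s\pi_i}.
\end{equation}
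Since $\E n_i=\sum_r\E\rho_i^{(r)}$, the first inequality in~\eqref{phi} gives
$$
\E\,\frac{n_i}{1+s\pi_i}\le\frac1s\sum_{r=1}^s\E\,u_{r,i}\le2+2\Delta_i .
$$
The second inequality in~\eqref{phi} gives, for each $r$,
$$
\ln(1+s\pi_i)=\ln\bigl(1+s\rho_i^{(r)}\bigr)-\ln u_{r,i}\le s\rho_i^{(r)}+1+\varphi(u_{r,i}).
$$
Average this over $r\in[g]$, multiply by $I_g$, and use $I_g\le I_{r-1}$:
$$
I_g\ln(1+s\pi_i)\le\frac sg\sum_{r=1}^gI_{r-1}\rho_i^{(r)}+1+\frac1g\sum_{r=1}^g\varphi(u_{r,i}).
$$
The expectation of $I_{r-1}\rho_i^{(r)}$ is the probability that the first $1$ in row $i$ occurs at position $r$. These probabilities add up to at most $1$. As $s/g\le2$, we obtain $\E[I_g\ln(1+s\pi_i)]\le3+2\Delta_i$. So~\eqref{split} has expectation at most $5+4\Delta_i$. By~\eqref{Delta}, the sum over all rows is at most $(5+8/\theta)N$.

\emph{Inequality~\eqref{good2}.} We have $u_{r,i}\le s+1$, so Taylor's formula gives $\varphi(u_{r,i})\ge(u_{r,i}-1)^2/(2(s+1)^2)$. Also $|u_{r,i}-1|\ge\frac{s}{s+1}|\rho_i^{(r)}-\pi_i|$. Therefore
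$$
|\rho_i^{(r)}-\pi_i|\le3(s+1)\sqrt{\varphi(u_{r,i})}.
$$
Couple the bits $x_i(J_1),\ldots,x_i(J_s)$, one at a time, with independent bits that equal $1$ with probability $\pi_i$. The two sequences differ with probability at most
$$
\sum_{r=1}^s\E\,|\rho_i^{(r)}-\pi_i|\le3s(s+1)\sqrt{\Delta_i}.
$$
The contribution $I_g(a+n_i)$ of the row lies in $[0,s+1]$. For the independent bits, with $\mu\eq h\pi_i$, its expectation is
$$
(1-\pi_i)^g(a+h\pi_i)\le e^{-\mu}(a+\mu)\le e^{a-1}=\frac1{e-1}.
$$
Hence $\E[I_g(a+n_i)]\le1/(e-1)+3s(s+1)^2\sqrt{\Delta_i}$. By~\eqref{Delta} and the Cauchy--Schwarz inequality, $\sum_i\sqrt{\Delta_i}\le N\sqrt{2/\theta}$. Since $3\sqrt2<5$, the proof is complete.
\end{proof}

\subsection{Upper Bound on the Size $t(s,m,N)$}\label{sec:finite}
\begin{theorem}\label{th:finite}
There is an absolute constant $C$ such that for all $s\ge2$, $m\ge2$, $N\ge1$ and $0<\theta\le1$,
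$$
t(s,m,N)\le C\,m\,s^{1+\theta}\ln s\cdot\exp\left(\frac{54N}{\theta s}\right).
$$
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{th:finite}]
Let $X$ be an $(s,m)$-DS code of length $N$ and size $t$. Take $p$ and $\G(\cdot)$ from Lemma~\ref{lm:rare}, and $\pi$ from Lemma~\ref{lm:pi}. Call a tuple $J$ \emph{good} if it satisfies statement 1) of Lemma~\ref{lm:halves}.

Let $\Sigma$ be the set of vectors $\sigma\in\{*,0,1,2,\ldots\}^N$ that satisfy~\eqref{good1}. Since $5+8/\theta\le13/\theta$, each $\sigma\in\Sigma$ has $\prod_{i:\sigma_i\ne*}(1+\sigma_i)^{-2}\ge e^{-26N/\theta}$. Summing this product over all vectors gives
\begin{equation}\label{profiles}
|\Sigma|\le e^{26N/\theta}\Bigl(1+\sum_{n\ge0}(1+n)^{-2}\Bigr)^N\le e^{27N/\theta}.
\end{equation}

Fix $\sigma\in\Sigma$. A sequence $(T_1,\ldots,T_\ell)$ of subsets of $[t]$, $\ell\ge1$, is called a \emph{$\sigma$-chain} if $T_b\in\G(\z^{(b-1)})$ for all $b\in[\ell]$. Here $\z^{(b-1)}$ is computed by~\eqref{cancel} from $\sigma$ and the elements of $T_1,\ldots,T_{b-1}$, listed with multiplicity. The \emph{weight} of the chain is $w\eq|T_1|+\cdots+|T_\ell|$. By Lemma~\ref{lm:rare} and induction on $\ell$, the sum of $p^w$ over the $\sigma$-chains with $\ell$ blocks is at most $2^{-\ell}$. So
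\begin{equation}\label{kraft}
\sum_{\text{$\sigma$-chains}}p^w\le1 .
\end{equation}
We say that $J$ \emph{carries} a chain if the $w$ elements of the chain, with multiplicity, occur at $w$ distinct positions of $J$. For a fixed chain this has probability at most $(s\pi_{\max})^w$.

We claim that every good tuple $J$ carries a $\sigma$-chain of weight $w>s/2$ for some $\sigma\in\Sigma$. Start with the set of positions $S_0\eq[s]$. Suppose that $S_{b-1}$ is defined and $|S_{b-1}|\ge g$. The set $\{J_r:r\in S_{b-1}\}$ is a message, so it contains a block $T_b$ that is rare for its output. Obtain $S_b$ from $S_{b-1}$ by deleting one position for each element of $T_b$. Blocks are nonempty, so there is a first $\ell$ with $|S_\ell|<g$.

Choose $B\subseteq S_{\ell-1}$ with $|B|=g$, and let $\sigma\eq\sigma(J,B)$. Then $\sigma\in\Sigma$, because $J$ is good. All positions deleted in the first $\ell-1$ steps lie outside $B$. Hence~\eqref{cancel} gives the true outputs for $S_0,\ldots,S_{\ell-1}$, and $(T_1,\ldots,T_\ell)$ is a $\sigma$-chain. Its weight is $s-|S_\ell|\ge h+1>s/2$. This proves the claim.

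Put $y\eq s\pi_{\max}/p$. If $y\le1$, then the claim, \eqref{profiles} and~\eqref{kraft} give
$$
\frac12<\Pr\{J\text{ is good}\}\le\sum_{\sigma\in\Sigma}\ \sum_{\substack{\text{$\sigma$-chains}\\ w>s/2}}p^wy^w\le e^{27N/\theta}\,y^{s/2}.
$$
So $y\ge\frac12e^{-54N/(\theta s)}$, and this inequality is also true if $y>1$. By~\eqref{pimax},
$$
t\le\frac{2s}{p}\,(e(s+1))^\theta e^{54N/(\theta s)}\le17K\,m\,s^{1+\theta}\ln s\cdot e^{54N/(\theta s)} .\qedhere
$$
\end{proof}

\begin{corol}\label{cr:length}
For every $\varepsilon$, $0<\varepsilon\le1$, there is $t_0(\varepsilon)$ such that any $(s,m)$-DS code of size $t\ge\max\{(ms)^{1+\varepsilon},t_0(\varepsilon)\}$ has length
$$
N\ge\frac{\varepsilon^2}{1728}\,s\ln t .
$$
\end{corol}
\begin{proof}
Take $\theta=\varepsilon/4$. Then
$$
ms^{1+\theta}\ln s\le\frac4\varepsilon(ms)^{1+\varepsilon/2}\le\frac4\varepsilon\,t^{1-\varepsilon/4}.
$$
Theorem~\ref{th:finite} gives $t^{\varepsilon/4}\le(4C/\varepsilon)\exp(216N/(\varepsilon s))$. Choose $t_0(\varepsilon)$ so that $t_0(\varepsilon)^{\varepsilon/8}\ge4C/\varepsilon$.
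\end{proof}

\subsection{Upper Bound on the Rate $R(s,m)$}\label{sec:rate}
Theorem~\ref{th:finite} already shows that $R(s,m)\le54/s$. For $N\to\infty$ we can take $\theta$ large and obtain a much better constant.

\begin{theorem}\label{th:rate}
For all $s\ge2$ and $m\ge2$,
$$
R(s,m)\le\frac{1}{(e-1)\lfloor s/2\rfloor}.
$$
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{th:rate}]
Fix $s$ and $m$, and let $X$ be an $(s,m)$-DS code of length $N$ and size $t$. Apply Lemma~\ref{lm:pi} with $\theta=\sqrt N$. The right-hand side of~\eqref{good2} is then $A\eq N/(e-1)+O(N^{3/4})$. Now call a tuple $J$ \emph{good} if it satisfies statement 2) of Lemma~\ref{lm:halves}.

Perform $h$ steps on a good tuple. In each step, let $\z$ be the Boolean sum of the codewords at the remaining positions, and delete one position whose entry lies in $\Lambda(\z)$. Let $B$ be the set of the $g$ positions left at the end.

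We bound the probability of the good tuples that lead to a given set $B$. Condition on the entries $J_r$, $r\in B$. They determine the rows in which the profile has a star. Since $\sum_{n\ge0}e^{-(a+n)}=1$, at most $e^A$ profiles with these stars satisfy~\eqref{good2}. Given the profile and the entries deleted so far, \eqref{cancel} determines the current sum $\z$. So each profile allows at most $(ms)^h$ sequences of deleted entries. The $h$ positions outside $B$ hold a given sequence, in some order, with probability at most $h!\,\pi_{\max}^h\le(s\pi_{\max})^h$.

Summing over $B$, we obtain
$$
\frac12\le2^se^A\,(ms^2\pi_{\max})^h .
$$
By~\eqref{pimax}, $\ln t\le A/h+O(\sqrt N)$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{remark}
The proofs use the DS property only through Lemma~\ref{lm:rare}. In particular, Theorem~\ref{th:rate} also holds for any code whose output determines a list of bounded size containing at least one active user.
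\end{remark}

\section{Random Coding Bound for Disjointly Superimposed Codes}\label{sec:random}
For $m=2$, the next theorem gives the lower bound in~\eqref{known}, which is due to~\cite{cr05}.

\begin{theorem}\label{th:random}
For all $s\ge2$, $m\ge2$ and $N\ge1$, we have $t(s,m,N)\ge\left\lfloor\frac13\,2^{(1-1/m)N/s}\right\rfloor$. Hence
$$
R(s,m)\ge\left(1-\frac1m\right)\frac{\ln2}{s}.
$$
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{th:random}]
Let the entries of $X$ be independent and equal to $0$ with probability $2^{-1/s}$. Take disjoint messages of sizes $w_1,\ldots,w_m$. Put $w\eq w_1+\cdots+w_m$ and $c_b\eq2^{w_b/s}-1\in(0,1]$. By H\"older's inequality, the probability that their outputs agree in a given row is
$$
2^{-w/s}\Bigl(1+\prod_{b=1}^mc_b\Bigr)\le2^{-w/s}\prod_{b=1}^m(1+c_b^m)^{1/m}\le2^{-w/s}\prod_{b=1}^m(1+c_b)^{1/m}=2^{-(1-1/m)w/s}.
$$
There are at most $t^w$ choices of messages with these sizes. If $t\,2^{-(1-1/m)N/s}\le1/3$, then the expected number of forbidden collections is at most $\bigl(\sum_{n\ge1}3^{-n}\bigr)^m<1$.
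\end{proof}

Theorems~\ref{th:rate} and~\ref{th:random} give $R(s,m)=\Theta(1/s)$ with absolute constants. Together with Corollary~\ref{cr:length}, Theorem~\ref{th:random} also shows that the minimal length is $\Theta_\varepsilon(s\ln t)$ in the range of that corollary.

\section{Thin Codes and Conflict Resolution}\label{sec:thin}
\subsection{Connection with DS Codes}
In the model of~\cite{db19}, at most $k$ of $t$ stations are active. An active station $j$ transmits in slot $i$ if $x_i(j)=1$, until its packet has been received. A slot delivers its packets if it contains at most $d$ of them, and delivers nothing otherwise. Suppose that on the set of active stations every row has weight $0$ or more than $d$. Then no packet is ever delivered. So the schedule of any correct non-adaptive protocol is a $(\le\!k,d)$-thin code.

\begin{proposition}\label{pr:thin}
Let $k\ge2d+2$ and $s\eq\lfloor k/(d+1)\rfloor$. Any $(\le\!k,d)$-thin code is an $(s,d+1)$-DS code, and any $(k,d)$-thin code is an $(s,k)$-DS code.
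\end{proposition}
\begin{proof}
Let $\e_1,\ldots,\e_m$ be pairwise disjoint messages with a common output $\z$, where $m\ge d+1$. Let $S$ be any set with
$$
\e_1\cup\cdots\cup\e_{d+1}\subseteq S\subseteq\e_1\cup\cdots\cup\e_m .
$$
On $S$, row $i$ has weight at least $d+1$ if $z_i=1$, and weight $0$ if $z_i=0$. The smallest such $S$ has at most $k$ elements, which proves the first claim. If $m=k$, the largest such $S$ has at least $k$ elements, so we can take $|S|=k$.
\end{proof}

\subsection{Bounds on the Rate and the Length of Thin Codes}
\begin{corol}\label{cr:thin}
Let $d\ge1$ and $k\ge2d+2$. Then
$$
\frac{d}{8k}\le R^{(thin)}(\le\!k,d)\le R^{(thin)}(k,d)\le\frac{1}{(e-1)\lfloor k/(2d+2)\rfloor}.
$$
Moreover, for $0<\varepsilon\le1$ and $t\ge\max\{k^{1+\varepsilon},t_0(\varepsilon)\}$, the minimal length of a $(\le\!k,d)$-thin code of size $t$ is $\Theta_\varepsilon((k/d)\ln t)$.
\end{corol}
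\begin{proof}
The upper bound on the rate follows from Proposition~\ref{pr:thin} and Theorem~\ref{th:rate}. The lower bound on the length follows from Proposition~\ref{pr:thin} and Corollary~\ref{cr:length}, because $(d+1)s\le k$ and $s\ge k/(4d)$.

The opposite bounds are standard random coding estimates (cf.~\cite{db19}), and we include the argument. Let the entries be independent and equal to $1$ with probability $d/(4k)$. Fix $j\le k$ codewords and put $\mu\eq jd/(4k)\le d/4$. Then
$$
\frac{\mu^d}{(d+1)!}\le\frac12\left(\frac e4\right)^d\le\frac12e^{-\mu}.
$$
So a given row has weight $0$ or more than $d$ with probability at most
$$
e^{-\mu}+\frac{\mu^{d+1}}{(d+1)!}\le\left(1+\frac\mu2\right)e^{-\mu}\le e^{-\mu/2}.
$$
The code therefore fails to be $(\le\!k,d)$-thin with probability at most $\sum_{j=1}^k(te^{-Nd/(8k)})^j$. This is less than $1$ when $N\ge(8k/d)\ln(2t)$.
\end{proof}

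For $t\ge k^{1+\varepsilon}$ we have $\ln(t/k)=\Theta_\varepsilon(\ln t)$. Hence, in the range of Corollary~\ref{cr:thin}, the protocols of~\cite{db19} are optimal up to a factor that depends only on $\varepsilon$. The case $d=1$ gives $R^{(thin)}(k,1)=\Theta(1/k)$ for both parities of $k$.

\appendix
For $d=1$, sums modulo $2$ allow cancellation, and a direct count gives a better constant than Corollary~\ref{cr:thin}.

\begin{proposition}
For odd $k\ge5$, we have $R^{(thin)}(k,1)\le2\ln2/(k-1)$.
\end{proposition}
\begin{proof}
Let $k=2n+1$, and suppose that a code has size $t>k^22^{N/n}$. Let $M_\ell$ be the number of tuples in $[t]^\ell$ whose codewords sum to zero modulo $2$. Then
$$
M_\ell=2^{-N}\sum_{\xi\in\{0,1\}^N}\Bigl(\sum_{j=1}^t(-1)^{\langle\xi,\x(j)\rangle}\Bigr)^\ell .
$$
The term $\xi=0$ gives $M_{2n}\ge t^{2n}2^{-N}$, so $M_{2n}^{1/n}>k^2t$. Jensen's inequality gives $M_{2n-2}\le M_{2n}^{1-1/n}$. Hence at most $\binom{2n}2tM_{2n-2}<M_{2n}/2$ of the tuples counted by $M_{2n}$ have a repeated entry.

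Since $M_{2n}/2>k^{4n}2^{N-1}>(2n)!\,2^N$, there are more than $2^N$ sets of $2n$ codewords with zero sum modulo $2$. Two of them have the same Boolean sum. Add to the first set a codeword of the second that it does not contain. The resulting $k$ codewords have no row of weight one, so the code is not $(k,1)$-thin.
\end{proof}

\end{document}
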